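\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}[section]
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lang}{\mathscr{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\BrSpec}{BrSpec}
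\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\qf}{qf}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ac}{ac}

\title[Elementary Classification of Real Closed SV-Rings]{Elementary Classification of Real Closed SV-Rings by Their Branching Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two local real closed SV-rings of finite rank are elementarily equivalent in the language of rings exactly when their branching spectra are isomorphic posets, and the theory of such a ring of rank $n$ is decidable, distal, and of dp-rank $n$. This proves two conjectures of Palomino Piepenborn. The proof is a quantifier elimination for finite systems of real closed fields connected by places; it also describes the elementary embeddings, and it applies to finite products of such rings. These products turn out to be all the real closed rings of finite dp-rank. Every local real closed ring of infinite rank is undecidable, and so is some non-local real closed SV-ring of rank $1$. An Ax--Kochen--Ershov version of the classification is proved for a class of henselian SV-rings.
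\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this note is the class of rings obtained by gluing finitely many real closed valuation rings along prime ideals, with no restriction on the pattern of the gluing. It will be shown that a finite poset recording this pattern is the only elementary invariant of such a ring. Some terminology is needed to make this precise.

A ring $A$ is an \textit{SV-ring} if every domain $A/\p$ with $\p\in\Spec(A)$ is a valuation ring. The notion goes back to Henriksen and Wilson \cite{HW92} for rings of continuous functions, and its general theory is due to Schwartz \cite{Sch10}. The \textit{rank} of $A$ is the supremum, over all $\p\in\Spec(A)$, of the number of minimal prime ideals contained in $\p$; for a local ring it is just the number of minimal prime ideals.

\textit{Real closed rings} are understood in the sense of Schwartz (\cite{Sch86}, \cite{Sch89}; see Definition \ref{D.rcr}). A local real closed SV-ring of rank $1$ is either a real closed field or a proper convex subring of one, and the theorems of Tarski and of Cherlin and Dickmann \cite{CD83} show that each of these two classes has a complete and decidable theory in the language of rings $\Lang:=\{+,-,\cdot,0,1\}$. Products of two real closed valuation rings are treated by Guier in \cite{Gui26}.

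Higher rank was taken up by Palomino Piepenborn in \cite{Pal24}. Following that paper, a prime ideal is a \textit{branching ideal} if it is the sum of two strictly smaller prime ideals, and the \textit{branching spectrum} $\BrSpec(A)$ is the poset formed by the minimal prime ideals, the branching ideals, and the maximal ideals of $A$. Let $T_n$ be the $\Lang$-theory of local real closed SV-rings of rank $n\geq2$. By \cite[Theorem 1.1]{Pal24}, the models of $T_n$ with a single branching ideal fall into two elementary equivalence classes, both decidable and NIP. For the remaining models two conjectures are made there: that $T_n$ has finitely many completions, all decidable and NIP (\cite[Conjecture 1.3]{Pal24}), and that the branching spectrum is a complete elementary invariant (\cite[Conjecture 5.2.7]{Pal24}). That it is an invariant is \cite[Corollary 5.2.6]{Pal24}.

Both conjectures are contained in the first main result, which does not require the rings to be local.

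\begin{maintheorem}\label{main1}
Let $A$ and $B$ be real closed SV-rings with finitely many minimal prime ideals.
\begin{enumerate}[\normalfont(I)]
\item $A\equiv B$ if and only if the posets $\BrSpec(A)$ and $\BrSpec(B)$ are isomorphic. The posets which occur are the finite reduced root systems \emph{(see Subsection \ref{S.conv})}.
\item The theory of $A$ is decidable, NIP, and distal, and its dp-rank is the number of minimal prime ideals of $A$.
\item For $n\geq2$ the theory $T_n$ has exactly $2s_n$ completions, where $s_n$ counts, up to isomorphism, the rooted trees with $n$ leaves in which every non-leaf has at least two children. For $n=2,3,4,5,6$ this gives $2,4,10,24,66$.
\end{enumerate}
\end{maintheorem}

Write $T_P$ for the theory of real closed SV-rings with branching spectrum isomorphic to the finite reduced root system $P$. The second result describes definable sets and embeddings; it extends the model completeness statements in \cite[Theorem 1.2]{Pal24} to every $P$.

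\begin{maintheorem}\label{main2}
Let $A,B\models T_P$.
\begin{enumerate}[\normalfont(I)]
\item After naming finitely many constants, $A$ is bi-interpretable with the system formed by the fields $\qf(A/\p)$, $\p\in\BrSpec(A)$, and the places between them. This system has quantifier elimination in the many-sorted language of ordered rings with binary residue maps.
\item Let $C$ be a real closed SV-ring which is a subring of both $A$ and $B$. Then $A\equiv_CB$ if and only if there is an isomorphism $\sigma:\BrSpec(A)\to\BrSpec(B)$ such that $\sigma(\p)\cap C=\p\cap C$ for all $\p$.
\item $T_P$ becomes model complete after adding a symbol for the radical relation of the branching spectrum.
\end{enumerate}
\end{maintheorem}

Item (I) also replaces the one-sorted quantifier elimination stated in \cite[Theorem 1.2 (I) (ii)]{Pal24}, which fails in the language given there; see Example \ref{E.noQE}.

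The third result shows that the class of rings in Theorem \ref{main1} is the natural limit of such a classification.

\begin{maintheorem}\label{main3}
\leavevmode
\begin{enumerate}[\normalfont(I)]
\item The theories $T_P$ are exactly the complete theories of real closed rings of finite dp-rank. They are also exactly the complete theories of NIP real closed SV-rings.
\item Every local real closed ring of infinite rank is undecidable, and if it is an SV-ring, then it interprets $(\Z,+,\cdot)$. There are $2^{\aleph_0}$ pairwise elementarily inequivalent local real closed SV-rings of infinite rank with isomorphic posets of prime ideals.
\item There is an undecidable real closed SV-ring of rank $1$.
\end{enumerate}
\end{maintheorem}

The arguments in \cite{Pal24} work with the domains $A/\p$ for minimal $\p$ and embed them all in one valuation ring; \cite[Subsection 5.1]{Pal24} explains why this breaks down when there are several branching ideals. Here the ring is instead cut at every point of its branching spectrum. Each of the resulting fields carries at most one place, and an embedding of the whole system can be built one field at a time, starting from the top. Complete theories indexed by finite trees also occur in Johnson's work \cite{Joh19} on algebraically closed fields with several valuations; there several places leave one field, whereas here several places arrive at one field.

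\subsection{Structure of the paper}
Section \ref{SEC.SV} represents a class of SV-rings as rings of sections of finite systems of places (Theorem \ref{T.structure}). Section \ref{SEC.RCR} specializes this to real closed rings and proves the embedding lemma needed for quantifier elimination. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{SEC.MT}, which ends by extending the classification to henselian rings (Theorem \ref{T.AKE}). Section \ref{SEC.limits} proves Theorem \ref{main3}.

\subsection{Conventions, notation, and terminology}\label{S.conv}
\begin{enumerate}[\normalfont(I)]
\item Rings are commutative, unital, and non-zero, and fields count as (trivial) valuation rings. The quotient field of a domain $D$ is $\qf(D)$, the maximal ideal of a local ring $A$ is $\m_A$, and $[n]:=\{1,\dots,n\}$. An \textit{orthogonal family} is a tuple of non-zero elements $e_1,\dots,e_m$ with $e_ie_j=0$ for $i\neq j$.
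\item A \textit{root system} is a non-empty poset $(P,\sqsubseteq)$ in which each $p^{\uparrow}:=\{q\mid p\sqsubseteq q\}$ is a chain. Let $P$ be a finite root system.
\begin{enumerate}[\normalfont(i)]
\item A non-maximal $p$ has an immediate successor $p^+$, and $p$ is a \textit{child} of $p^+$. In a \textit{downward induction}, $p$ is treated after $p^+$.
\item If $p^\uparrow\cap q^\uparrow\neq\emptyset$, then $p\vee q$ is its least element.
\item $P$ is \textit{reduced} if every element which is neither minimal nor maximal has at least two children.
\end{enumerate}
\item Rings are regarded as $\Lang$-structures. For NIP, dp-rank, and distality see \cite{Sim15}; for burden and $\mathrm{NTP}_2$ see \cite{Chk14}.
\end{enumerate}

\section{SV-Rings}\label{SEC.SV}

\subsection{Minimal prime ideals and branching ideals}
The two lemmas of this subsection are variants of \cite[Lemmas 2.2.3 and 3.2.3]{Pal24}.

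\begin{lemma}\label{L.orth}
Let $A$ be a reduced ring.
\begin{enumerate}[\normalfont(i)]
\item For distinct minimal prime ideals $\p_1,\dots,\p_m$ there is an orthogonal family $e_1,\dots,e_m$ with $e_i\notin\p_i$.
\item Suppose that $A$ has exactly $n$ minimal prime ideals. Then $n$ is the largest length of an orthogonal family. If $e_1,\dots,e_n$ is such a family, then $\Ann(e_i)$ is the only minimal prime ideal omitting $e_i$, and every minimal prime ideal is of this form.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). For $i\neq j$ pick $x_{ij}\in\p_j\setminus\p_i$. Since $A_{\p_j}$ is a field, there is $y_{ij}\notin\p_j$ with $x_{ij}y_{ij}=0$. Take $e_i:=\prod_{j\neq i}x_{ij}y_{ji}$.

(ii). The minimal prime ideals omitting an element $e\neq0$ form a non-empty set whose intersection is $\Ann(e)$, and orthogonal elements give disjoint sets. Together with (i) this yields all the assertions.
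\end{proof}

\begin{definition}
A ring is \textit{arboreal} if it is a reduced SV-ring with finitely many minimal prime ideals in which the sum of any two radical ideals is radical.
\end{definition}

Let $A$ be arboreal. The ideals of a valuation ring form a chain and its proper radical ideals are prime. Hence $\Spec(A)$ is a root system, and the sum of two prime ideals of $A$ is prime or equal to $A$. Moreover
\begin{equation}\label{eq.distr}
(I_1\cap\dots\cap I_r)+J=(I_1+J)\cap\dots\cap(I_r+J)
\end{equation}
for radical ideals $I_1,\dots,I_r,J$, because both sides are radical and are contained in the same prime ideals.

\begin{lemma}\label{L.brspec}
Let $A$ be arboreal.
\begin{enumerate}[\normalfont(i)]
\item The branching ideals of $A$ are the proper ideals which are sums of two distinct minimal prime ideals.
\item $\BrSpec(A)$ is a finite reduced root system. For $\p,\q\in\BrSpec(A)$, the ideal $\p+\q$ is $\p\vee\q$ if this join exists, and it is $A$ otherwise.
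\end{enumerate}
\end{lemma}

\begin{proof}
(i). Such sums are clearly branching ideals. Conversely, let $\q=\q_1+\q_2$ be prime, with prime ideals $\q_1,\q_2\subsetneq\q$; then $\q_1$ and $\q_2$ are incomparable. Choose minimal prime ideals $\p_i\subseteq\q_i$. The prime ideal $\p_1+\p_2$ is comparable with $\q_1$. It is not contained in $\q_1$, as otherwise $\q_1$ and $\q_2$ would both contain $\p_2$ and be comparable. Thus $\q_1\subseteq\p_1+\p_2$, and likewise for $\q_2$. So $\q=\p_1+\p_2$, and $\p_1\neq\p_2$ since $\q$ is not minimal.

(ii). Finiteness follows from (i), since each minimal prime ideal lies in only one maximal ideal. A branching ideal $\p_1+\p_2$ cannot have a single child, for that child would contain $\p_1$ and $\p_2$; so $\BrSpec(A)$ is reduced. Finally, if $\p+\q\neq A$, then $\p+\q$ is $\p$, or $\q$, or a branching ideal, and in each case it belongs to $\BrSpec(A)$.
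\end{proof}

\subsection{Systems of places}

\begin{definition}
Let $P$ be a finite root system. A \textit{$P$-system} $\K$ consists of a field $K_p$ for each $p\in P$ and, for each non-maximal $p$, a non-trivial valuation ring $O_p$ of $K_p$ with a surjective ring homomorphism $\lambda_p:O_p\to K_{p^+}$. Its \textit{ring of sections} is
\[
S(\K):=\Big\{a\in\prod_{p\in P}K_p\ \Big|\ a_p\in O_p\text{ and }\lambda_p(a_p)=a_{p^+}\text{ for all non-maximal }p\Big\}.
\]
Set $\s_p:=\{a\in S(\K)\mid a_p=0\}$.
\end{definition}

Define $V_p:=K_p$ for maximal $p$, and $V_p:=\lambda_p^{-1}(V_{p^+})$ otherwise. By downward induction, $V_p$ is a valuation ring of $K_p$, and $a_p\in V_p$ for every section $a$. Thus $S(\K)$ is the limit of the diagram of surjections $V_p\to V_{p^+}$. By surjectivity and downward induction again,
\begin{equation}\label{eq.extend}
\text{every section over an up-set of $P$ extends to a section over $P$.}
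\end{equation}

\begin{lemma}\label{L.sections}
Let $\K$ be a $P$-system. The ring $S:=S(\K)$ is arboreal and $S/\s_p\cong V_p$ for all $p$. If $P$ is reduced, then $p\mapsto\s_p$ is an isomorphism $P\to\BrSpec(S)$.
\end{lemma}

\begin{proof}
An element of $V_p$ determines a section over $p^\uparrow$, so $S/\s_p\cong V_p$ by \eqref{eq.extend}.

Clearly $p\sqsubseteq q$ implies $\s_p\subseteq\s_q$. Suppose $p\not\sqsubseteq q$, so that $q$ is minimal in $p^\uparrow\cup q^\uparrow$. Let $a_q$ be a non-zero element of $\ker(\lambda_q)$, or $1$ if $q$ is maximal, and put $0$ at all other points of $p^\uparrow\cup q^\uparrow$. By \eqref{eq.extend} this extends to an element of $\s_p\setminus\s_q$. Hence $p\mapsto\s_p$ is an order embedding.

The $\s_p$ with $p$ minimal are pairwise incomparable and intersect in $(0)$, so they are the minimal prime ideals of the reduced ring $S$. Consequently $S$ is an SV-ring, and its maximal ideals are the $\s_p$ with $p$ maximal.

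\smallskip
\noindent\textit{Claim.} If $I,J\subseteq S$ are radical ideals, then so is $I+J$.

\noindent\textit{Proof of Claim.} Let $I_p$ be the radical of the image of $I$ in $V_p$. Every prime ideal of $S$ contains some $\s_p$, so $I=\{a\in S\mid a_p\in I_p\text{ for all }p\}$. The ideal $I_p+\ker(\lambda_p)$ of $V_p$ equals one of its two summands, hence is radical, and therefore $\lambda_p(I_p)=I_{p^+}$. The same applies to $J$.

Let $a\in\sqrt{I+J}$; then $a_p$ lies in the larger of $I_p$ and $J_p$. Sections $b\in I$ and $c\in J$ with $a=b+c$ are constructed by downward induction. If $I_p\subseteq J_p$, let $b_p\in I_p$ be a preimage of $b_{p^+}$ (or $0$ if $p$ is maximal) and let $c_p:=a_p-b_p\in J_p$. Otherwise exchange the roles of $I,b$ and $J,c$. \hfill$\square_{\text{Claim}}$
\smallskip

So $S$ is arboreal. Suppose that $a\in S$ vanishes on $p^\uparrow\cap q^\uparrow$. By \eqref{eq.extend} some $b\in S$ vanishes on $p^\uparrow$ and agrees with $a$ on $q^\uparrow$, and then $a=b+(a-b)\in\s_p+\s_q$. Thus $\s_p+\s_q$ is $\s_{p\vee q}$ if $p\vee q$ exists, and is $S$ otherwise. By Lemma \ref{L.brspec} (i), the branching ideals are the $\s_p$ for which $p$ has at least two children, and the last assertion follows.
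\end{proof}

\subsection{Structure theorem for arboreal rings}

A \textit{labelling} of an arboreal ring $A$ by $P$ is a poset isomorphism $\alpha:P\to\BrSpec(A)$. It gives a $P$-system $\K(A,\alpha)$, in which $K_p:=\qf(A/\alpha(p))$, the ring $O_p$ is the localization of $A/\alpha(p)$ at $\alpha(p^+)/\alpha(p)$, and $\lambda_p$ is the canonical map. The next theorem may be compared with the description by iterated fibre products in \cite[Theorems 2.3.8 and 3.3.2]{Pal24}.

\begin{theorem}\label{T.structure}
For every arboreal ring $A$ with a labelling $\alpha$, the canonical map $A\to S(\K(A,\alpha))$ is an isomorphism.
\end{theorem}

\begin{proof}
The map is injective since $A$ is reduced. A prime ideal $\q$ of a valuation ring $V$ satisfies $\q V_\q=\q$, so $\ker(\lambda_p)\subseteq A/\alpha(p)$. It follows by downward induction that $V_p=A/\alpha(p)$ for all $p$.

Let $s$ be a section, let $p_1,\dots,p_n$ be the minimal elements of $P$, and set $\p_i:=\alpha(p_i)$. Choose $a_i\in A$ with image $s_{p_i}$ in $A/\p_i$. Then $a_i$ has image $s_q$ in $K_q$ for all $q\sqsupseteq p_i$, so $a_i-a_j\in\p_i+\p_j$ by Lemma \ref{L.brspec} (ii). Suppose that $j\geq 2$ and that $a\equiv a_i\pmod{\p_i}$ for all $i<j$. By \eqref{eq.distr},
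\[
a-a_j\in\bigcap_{i<j}(\p_i+\p_j)=\Big(\bigcap_{i<j}\p_i\Big)+\p_j,
\]
so after subtracting an element of $\bigcap_{i<j}\p_i$ from $a$, the congruence holds for $i=j$ as well. By induction some $a\in A$ satisfies all $n$ congruences, and this $a$ is mapped to $s$.
\end{proof}

\section{Real Closed Rings}\label{SEC.RCR}

\subsection{Preliminaries on real closed rings}

\begin{definition}[see \cite{PS02}]\label{D.rcr}
A reduced ring $A$ is \textit{real closed} if:
\begin{enumerate}[\normalfont(i)]
\item its squares form the positive cone of a partial order making $A$ an $f$-ring;
\item $0\leq a\leq b$ implies $a^2\in bA$; and
\item for each $\p\in\Spec(A)$, the domain $A/\p$ is integrally closed and has a real closed quotient field.
\end{enumerate}
\end{definition}

The following facts are from \cite{Sch86}, \cite{Sch89}, \cite{Sch97}, \cite[Section 12]{SM99}, and \cite{PS02}; most of them are collected in \cite[Theorems 3.1.2 and 3.1.4]{Pal24}.

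\begin{theorem}\label{T.facts}
\leavevmode
\begin{enumerate}[\normalfont(i)]
\item The class of real closed rings is recursively axiomatizable in $\Lang$. It contains the ring $C(X)$ of continuous real-valued functions on any non-empty space $X$, and it is closed under limits of non-empty finite diagrams, directed unions, and quotients by proper radical ideals.
\item In a real closed ring the prime ideals form a root system, and the sum of two radical ideals is radical.
\item A valuation ring is real closed if and only if it is a convex subring of a real closed field, if and only if its quotient field and its residue field are real closed.
\end{enumerate}
\end{theorem}

A real closed ring contains $\Q$, since its residue fields have characteristic $0$. Inequalities can be tested modulo prime ideals. Indeed, write $a=a^+-a^-$, where $a^+$ and $a^-$ are squares with product $0$; if $a$ is non-negative in every $\qf(A/\p)$, then $a^-$ lies in every prime ideal, so $a\geq0$.

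\begin{corollary}\label{C.rc}
Let $P$ be a finite reduced root system. Up to isomorphism, the real closed SV-rings with branching spectrum isomorphic to $P$ are the rings $S(\K)$, where $\K$ is a $P$-system of real closed fields. Such systems exist.
\end{corollary}

\begin{proof}
Such a ring is arboreal by Theorem \ref{T.facts} (ii), so Theorem \ref{T.structure} applies. Conversely, if all $K_p$ are real closed, then so are all $V_p$ and their limit $S(\K)$ by Theorem \ref{T.facts}, and Lemma \ref{L.sections} applies. For existence take $K_p:=\R$ for maximal $p$, and otherwise let $K_p$ be the Hahn series field $K_{p^+}((t^{\Q}))$ with its canonical place.
\end{proof}

\subsection{Embeddings of real closed valued fields}

The theorem of Cherlin and Dickmann \cite{CD83} will be used in the following form: the theory of real closed fields $K$ with a convex subring $O\neq K$ has quantifier elimination in the language of ordered rings with the relation $y\in xO$. The next lemma, proved by the usual Ax--Kochen--Ershov method, adds control over the residue field.

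\begin{lemma}\label{L.embed}
Let $O$ and $O'$ be proper convex subrings of real closed fields $K$ and $K'$, with residue maps $\lambda:O\to k$ and $\lambda':O'\to k'$, and suppose that $(K',O')$ is $|K|^+$-saturated. Fix a field embedding $g:k\to k'$. Call an ordered field embedding $f:F\to K'$ of a subfield $F\subseteq K$ \emph{compatible with $g$} if
\[
f^{-1}(O')=O\cap F\qquad\text{and}\qquad\lambda'\circ f=g\circ\lambda\ \text{ on }O\cap F.
\]
Every embedding compatible with $g$ extends to an embedding $K\to K'$ compatible with $g$.
\end{lemma}

\begin{proof}
By Zorn's lemma it can be assumed that $f:F\to K'$ has no proper compatible extension. Set $k_F:=\lambda(O\cap F)$.

\underline{Step 1: $F$ is real closed.} Let $F_1$ be the real closure of $F$ in $K$, and let $f_1:F_1\to K'$ extend $f$. The valuation rings $O\cap F_1$ and $f_1^{-1}(O')$ are convex, hence comparable, and both lie over $O\cap F$. Since $F_1/F$ is algebraic, they are equal (\cite[Lemma 3.2.8]{EP05}). So $f_1$ induces an embedding $\lambda(O\cap F_1)\to k'$ which agrees with $g$ on $k_F$. The field $\lambda(O\cap F_1)$ is a real closure of $k_F$, so the two embeddings agree on all of it. Thus $f_1$ is compatible with $g$, and $F_1=F$.

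\underline{Step 2: $k_F=k$.} Otherwise pick $\xi\in k\setminus k_F$. It is transcendental over $k_F$, because $k_F$ is real closed by Step 1. Choose $x\in O$ and $x'\in O'$ with residues $\xi$ and $g(\xi)$. A non-zero polynomial over $F$ has the form $cQ$, where $c\in F^\times$ and $Q\in(O\cap F)[X]$ has non-zero reduction $\overline Q$. Then $Q(x)$ and $(fQ)(x')$ are units of $O$ and $O'$, with residues $\overline Q(\xi)$ and $g(\overline Q(\xi))$. In particular $x$ and $x'$ are transcendental over $F$ and $f(F)$, and $x\mapsto x'$ extends $f$ to a field embedding of $F(x)$.

Every non-zero element of $F(x)$ is $cu$ with $c\in F^\times$ and $u=Q_1(x)/Q_2(x)$ for polynomials $Q_1,Q_2$ as above. The unit $u$ is sent to a unit with residue $g(\lambda(u))$. A unit has the sign of its residue, and $g$ preserves signs since $k$ is real closed. Hence the extension preserves the order and is compatible with $g$, a contradiction.

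\underline{Step 3: $F=K$.} By the Cherlin--Dickmann theorem and saturation, $f$ extends to an embedding $h:K\to K'$ of ordered valued fields. Given $a\in O$, Step 2 provides $b\in O\cap F$ with $a-b\in\m_O$. Then $h(a)-f(b)\in\m_{O'}$, so $\lambda'(h(a))=g(\lambda(b))=g(\lambda(a))$. Thus $h$ is compatible with $g$.
\end{proof}

\section{Model Theory}\label{SEC.MT}

Throughout this section $P$ is a finite reduced root system with minimal elements $p_1,\dots,p_n$.

\subsection{\texorpdfstring{The theories $T_P$ and $\mathsf{RCF}_P$}{The theories TP and RCFP}}

\begin{definition}
The language $\Lang_P$ has a sort for each $p\in P$, a copy of $\Lang$ on each sort, and a function symbol $\res_p$ for each non-maximal $p$. In a $P$-system, $\res_p:K_p^2\to K_{p^+}$ is given by
\[
\res_p(x,y):=\begin{cases}\lambda_p(x/y)&\text{if }y\neq0\text{ and }x/y\in O_p,\\0&\text{otherwise.}\end{cases}
\]
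Let $\Lang_P(\leq)$ be $\Lang_P$ with an order on each sort, and let $\mathsf{RCF}_P$ be the $\Lang_P(\leq)$-theory of $P$-systems of real closed fields.
\end{definition}

For $y\neq0$ one has
\begin{equation}\label{eq.O}
x/y\in O_p\iff\res_p(x,y)\neq0\ \text{ or }\ \res_p(x+y,y)\neq0.
\end{equation}
Hence the $P$-systems form an elementary class, and the ring $S(\K)$ is definable in $\K$ without parameters, uniformly in $\K$.

\begin{lemma}\label{L.interp}
There are $\Lang$-formulas $\chi_P(\bar y)$ and $\theta_p(x,\bar y)$, $p\in P$, such that for every arboreal ring $A$:
\begin{enumerate}[\normalfont(i)]
\item the labellings of $A$ by $P$ are exactly the maps $\alpha_{\bar e}:p\mapsto\theta_p(A,\bar e)$ with $A\models\chi_P(\bar e)$;
\item for such $\bar e$, the structure $(A,\bar e)$ is bi-interpretable with $\K(A,\alpha_{\bar e})$ expanded by constants for the images of $\bar e$, using formulas which depend only on $P$.
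\end{enumerate}
\end{lemma}

\begin{proof}
(i). Suppose that $e_1,\dots,e_n$ is an orthogonal family of largest possible length. By Lemmas \ref{L.orth} and \ref{L.brspec}, $\BrSpec(A)$ consists of the proper ideals among
\[
\Ann(e_i)+\Ann(e_j)\quad\text{and}\quad M(e_i):=\{x\in A\mid\forall z\ (1-xz)e_i\neq0\}\qquad(i,j\in[n]),
\]
where $M(e_i)$ is the maximal ideal above $\Ann(e_i)$. If $p$ can be written as $p_i\vee p_j$ (with $i=j$ allowed), fix such $i,j$ and let $\theta_p$ define $\Ann(y_i)+\Ann(y_j)$. Any other $p$ is maximal; in that case fix $i$ with $p_i\sqsubseteq p$ and let $\theta_p$ define $M(y_i)$.

Let $\chi_P(\bar y)$ say that $\bar y$ is an orthogonal family of length $n$, that there is none of length $n+1$, and that the $\theta_p$ give an isomorphism from $P$ onto the poset of proper ideals in the finite list above. Each solution of $\chi_P$ yields a labelling. Conversely, for a labelling $\alpha$, Lemma \ref{L.orth} gives an orthogonal family with $\Ann(e_i)=\alpha(p_i)$, and then $\alpha=\alpha_{\bar e}$ by Lemma \ref{L.brspec} (ii).

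(ii). Interpret $K_p$ in $(A,\bar e)$ as the field of fractions modulo $\theta_p(A,\bar e)$, and interpret $A$ in $\K$ as $S(\K)$. The isomorphism of Theorem \ref{T.structure} is definable in $(A,\bar e)$, and the map sending a pair of sections $(a,b)$ with $b_p\neq0$ to $a_p/b_p$ is definable in $\K$.
\end{proof}

\begin{definition}
Let $T_P$ be axiomatized by the axioms for real closed rings together with the sentence saying that there is a tuple $\bar e$ satisfying $\chi_P$ for which every $A/\Ann(e_i)$ is a valuation ring.
\end{definition}

By Lemmas \ref{L.orth} and \ref{L.interp}, the models of $T_P$ are the real closed SV-rings with branching spectrum isomorphic to $P$.

\subsection{Quantifier elimination}

For a two-element chain the next theorem is a known form of quantifier elimination for real closed valued fields; compare \cite{Mel06}.

\begin{theorem}\label{T.QE}
$\mathsf{RCF}_P$ has quantifier elimination and is complete.
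\end{theorem}

\begin{proof}
Let $\K,\K'\models\mathsf{RCF}_P$ with $\K'$ being $|\K|^+$-saturated. Let $(R_p)_{p\in P}$ be a substructure of $\K$, and let $(f_p)_{p\in P}$ be an embedding of it into $\K'$. It suffices to extend $(f_p)$ to an embedding $(h_p):\K\to\K'$, and this is done by downward induction.

If $p$ is maximal, then $f_p$ extends to $h_p:K_p\to K'_p$ by Tarski's theorem. Suppose that $p$ is not maximal and that $h_{p^+}$ has been constructed. Extend $f_p$ to the ordered field $\qf(R_p)$. By \eqref{eq.O} this extension preserves membership and non-membership in the valuation ring. For $x,y\in R_p$ with $y\neq0$ and $x/y\in O_p$,
\[
\lambda'_p\big(f_p(x)/f_p(y)\big)=f_{p^+}(\res_p(x,y))=h_{p^+}(\lambda_p(x/y)),
\]
so it is compatible with $h_{p^+}$. The rings $O_p$ and $O'_p$ are convex by Theorem \ref{T.facts} (iii), and Lemma \ref{L.embed} gives an extension $h_p:K_p\to K'_p$ compatible with $h_{p^+}$. Compatibility says that $\res_p$ is preserved. No other symbols link different sorts, so $(h_p)_{p\in P}$ is an embedding.

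For completeness, note that all models share the substructure with $\Q$ in every sort and $\res_p(x,y)=x/y$ for $y\neq0$.
\end{proof}

Together with Lemma \ref{L.interp} this proves Theorem \ref{main2} (I). The maps $\res_p$ allow residues coming from different branches to be compared. The next example shows that divisibility and the lattice operations cannot do this without quantifiers, contrary to \cite[Theorem 1.2 (I) (ii)]{Pal24}.

\begin{example}\label{E.noQE}
Let $k$ be a real closed field with elements $\Q<r_1<r_2$ algebraically independent over $\Q$. Let $V$ be the valuation ring of $k((t^\Q))$, let $A:=V\times_kV$, and let $e_1:=(t,0)$ and $e_2:=(0,t)$. Then $A$ does not have quantifier elimination in $\Lang(\vee,\wedge,\leq,\mathrm{div},e_1,e_2)$, where $\mathrm{div}$ is divisibility.

Indeed, let $\tau$ be the automorphism of $\Q(r_1,r_2)[t]$ which fixes $t$ and swaps $r_1$ and $r_2$. It preserves the order on each of the rings $\Q(r_i)[t]$. The set
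\[
R:=A\cap\big(\Q(r_1)[t]\times\Q(r_2)[t]\big)
\]
is a substructure of $A$, and $\tau\times\tau:R\to A$ is an embedding of lattice-ordered rings fixing $e_1$ and $e_2$. Now $(f_1,f_2)$ divides $(g_1,g_2)$ in $A$ if and only if each $f_i$ divides $g_i$ in $V$ and, in case $f_1f_2\neq0$, the quotients $g_1/f_1$ and $g_2/f_2$ have the same residue. This condition is invariant under $\tau$. Hence $a:=(r_1t,r_2t)$ and $a':=(r_2t,r_1t)$ have the same quantifier-free type. The formula
\[
\exists y\,\exists z\ \big[xe_1=ye_1^2\ \ \&\ \ xe_2=ze_2^2\ \ \&\ \ y\leq z\big]
\]
holds of $a$, with $y=(r_1,r_1)$ and $z=(r_2,r_2)$. It fails for $a'$, where $y$ and $z$ would have residues $r_2$ and $r_1$.
\end{example}

\subsection{Consequences of quantifier elimination}

\subsubsection{Completeness and decidability}

\begin{theorem}\label{T.complete}
$T_P$ is consistent, complete, and decidable, and items \emph{(I)} and \emph{(III)} of Theorem \ref{main1} hold.
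\end{theorem}

\begin{proof}
By Corollary \ref{C.rc}, $T_P$ has models, and they are the rings $S(\K)$ with $\K\models\mathsf{RCF}_P$. Since $S(\K)$ is uniformly definable in $\K$ without parameters, $T_P$ is complete by Theorem \ref{T.QE}. It is recursively axiomatized, hence decidable. Non-isomorphic posets give incompatible theories, and every real closed SV-ring with finitely many minimal prime ideals is a model of some $T_P$ by Lemma \ref{L.brspec}. This proves (I).

The completions of $T_n$ correspond to the posets $P$ with a greatest element and $n$ minimal elements. Let $n\geq2$. Either every non-minimal element of such a $P$ has at least two children, or $P$ arises from a unique tree of that kind by adding a new greatest element. A tree of the first kind has at most $2n-1$ elements, so $s_n$ is finite, and (III) follows.
\end{proof}

\subsubsection{Elementary embeddings and model completeness}

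\begin{theorem}\label{T.transfer}
Let $A,B\models T_P$, and let $C$ be a real closed SV-ring which is a subring of both. The following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $A\equiv_CB$.
\item There are labellings $\alpha$ of $A$ and $\beta$ of $B$ with $\alpha(p)\cap C=\beta(p)\cap C$ for all $p\in P$.
\end{enumerate}
In particular, an extension $A\subseteq B$ is elementary if and only if $\q\mapsto\q\cap A$ is an isomorphism $\BrSpec(B)\to\BrSpec(A)$.
\end{theorem}

\begin{proof}
\underline{(i) $\Rightarrow$ (ii).} Fix $\alpha$. For finite $C_0\subseteq C$, the existence of a labelling $\beta$ with $\beta(p)\cap C_0=\alpha(p)\cap C_0$ for all $p$ is expressed by a sentence over $C_0$ (Lemma \ref{L.interp}). It holds in $A$, hence in $B$. As $B$ has finitely many labellings, one of them works for every $C_0$.

\underline{(ii) $\Rightarrow$ (i).} Set $\mathfrak c_p:=\alpha(p)\cap C$ and $F_p:=\qf(C/\mathfrak c_p)$, regarded as a subfield of the sort $K_p$ of $\K(A,\alpha)$. The field $F_p$ is real closed, so it has only one order. For non-maximal $p$, the localization $W_p$ of $C/\mathfrak c_p$ at $\mathfrak c_{p^+}/\mathfrak c_p$ is a (possibly trivial) valuation ring of $F_p$ dominated by $O_p$. Hence $W_p=O_p\cap F_p$, and $\lambda_p$ restricts to the canonical map $W_p\to F_{p^+}$.

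So $\mathcal F:=(F_p)_{p\in P}$ is a substructure of $\K(A,\alpha)$ which is determined by $C$ and the $\mathfrak c_p$. It is therefore also a substructure of $\K(B,\beta)$, and the two systems are elementarily equivalent over $\mathcal F$ by Theorem \ref{T.QE}. Each $c\in C$ corresponds in both systems to the same tuple from $\mathcal F$, so (i) follows by Theorem \ref{T.structure}.

The last assertion is the case $C=A$.
\end{proof}

For $X\subseteq\Spec(A)$, write $a\preceq_Xb$ if every member of $X$ containing $b$ contains $a$. This is a \textit{radical relation} in the sense of \cite{PS02}, and the use of $\preceq_{\BrSpec(A)}$ was proposed in \cite[Subsection 5.2]{Pal24}. By Lemma \ref{L.interp} this relation is definable without parameters in models of $T_P$.

\begin{corollary}
The extension of $T_P$ by a symbol for $\preceq_{\BrSpec(A)}$ is model complete.
\end{corollary}

\begin{proof}
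First note that distinct finite sets $X,Y\subseteq\Spec(A)$ give distinct relations. Say $\p\in X\setminus Y$. By prime avoidance choose $b\in\p$ outside all $\q\in Y$ with $\p\not\subseteq\q$, and choose $a\notin\p$ inside all $\q\in Y$ with $\p\subsetneq\q$. Then $a\preceq_Yb$ holds and $a\preceq_Xb$ fails.

Consequently, if $A\subseteq B$ are models of the extended theory, then $\{\q\cap A\mid\q\in\BrSpec(B)\}=\BrSpec(A)$. Contraction is thus a monotone surjection between two isomorphic finite posets. Counting elements and comparable pairs shows that it is an isomorphism, so Theorem \ref{T.transfer} applies.
\end{proof}

This completes the proof of Theorem \ref{main2}.

\subsubsection{NIP, dp-rank, and distality}
The following results will be used.
\begin{enumerate}[\normalfont(a)]
\item An expansion of an o-minimal structure by convex sets has a weakly o-minimal theory \cite{BP98}.
\item Weakly o-minimal theories have dp-rank $1$ \cite{DGL11}, and linearly ordered theories of dp-rank $1$ are distal \cite{Sim13}.
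\item The dp-rank is subadditive \cite{KOU13}, and it bounds the burden \cite{Chk14}.
\item Distality is preserved by bi-interpretability and by naming or forgetting constants (\cite{Sim13}; see \cite[Section 1]{ACGZ22}).
\end{enumerate}

\begin{lemma}\label{L.wom}
Let $\K\models\mathsf{RCF}_P$. Every subset of $K_p$ definable with parameters in $\K$ is a finite union of convex sets.
\end{lemma}

\begin{proof}
By Theorem \ref{T.QE} the set is defined by a quantifier-free formula $\varphi(x)$. A term of sort $q$ can contain $x$ only if $p\sqsubseteq q$. After evaluating the terms and the atomic subformulas not containing $x$, the formula $\varphi$ involves only sorts and parameters from $p^\uparrow$.

For $q\sqsupseteq p$, the composite place from $K_p$ onto $K_q$ has a valuation ring $O_{p,q}$, which is convex since $K_q$ is real closed. The restriction of $\K$ to $p^\uparrow$ is interpretable in $(K_p,(O_{p,q})_{q\sqsupseteq p})$, with $K_q$ interpreted as the residue field of $O_{p,q}$. Thus the set is definable in this structure, and (a) applies.
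\end{proof}

The lower bound for the dp-rank is the standard estimate by breadth; compare \cite{Joh23} and \cite[Section 2]{dEH21}.

\begin{lemma}\label{L.burden}
Let $A$ be a ring containing $\Q$, and let $g_1,\dots,g_m\in A$ be such that no $g_i$ lies in the ideal $J_i$ generated by the others. Then $A$ has burden at least $m$.
\end{lemma}

\begin{proof}
For fixed $i$ the uniformly definable sets $jg_i+J_i$, $j\in\N$, are pairwise disjoint. For any $\eta:[m]\to\N$, the element $\sum_l\eta(l)g_l$ lies in $\eta(i)g_i+J_i$ for all $i$. This is an inp-pattern of depth $m$.
\end{proof}

\begin{theorem}\label{T.dp}
$T_P$ is NIP and distal, and its dp-rank and burden both equal $n$.
\end{theorem}

\begin{proof}
Let $A\models T_P$ have labelling $\alpha$. Regard $\K(A,\alpha)$ as a one-sorted structure $M$ on the disjoint union of its sorts, linearly ordered by placing the sorts one after another. By Lemma \ref{L.wom} the theory of $M$ is weakly o-minimal, so by (b) it is distal and of dp-rank $1$. Then $A$ is distal by (d) and Lemma \ref{L.interp}.

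A section is determined by its values at $p_1,\dots,p_n$, so $A$ is isomorphic to a definable ring whose underlying set lies in $M^n$. By (c) the dp-rank of $A$ is at most $n$; in particular $A$ is NIP. An orthogonal family $e_1,\dots,e_n$ satisfies the hypothesis of Lemma \ref{L.burden}, since $e_i$ annihilates the other members and $e_i^2\neq0$. So the burden is at least $n$, and (c) concludes the proof.
\end{proof}

Theorems \ref{T.complete} and \ref{T.dp} together give Theorem \ref{main1}.

\subsection{Henselian arboreal rings}

For an arboreal ring $A$ and a non-maximal $\p\in\BrSpec(A)$, let $\Gamma_\p$ be the value group of the localization of $A/\p$ at $\p^+/\p$. In the real closed case all these groups are non-trivial and divisible, which is why they do not appear in Theorem \ref{main1}.

Pas's theorem \cite{Pas89} states that henselian valued fields of residue characteristic $0$ with an angular component map eliminate quantifiers over the valued field, in the three-sorted language with valuation $v$ and angular component $\ac$. Every $\aleph_1$-saturated valued field admits an angular component map.

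\begin{theorem}\label{T.AKE}
Let $A$ and $B$ be henselian local arboreal rings containing $\Q$. The following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $A\equiv B$.
\item $A/\m_A\equiv B/\m_B$, and there is an isomorphism $\sigma:\BrSpec(A)\to\BrSpec(B)$ such that $\Gamma_\p\equiv\Gamma_{\sigma(\p)}$ as ordered groups for all non-maximal $\p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a labelling $\alpha:P\to\BrSpec(A)$.

\underline{(i) $\Rightarrow$ (ii).} By Lemma \ref{L.interp}, every sentence true in $\K(A,\alpha)$ is true in $\K(B,\beta)$ for some labelling $\beta$. There are finitely many labellings, so $\K(A,\alpha)\equiv\K(B,\beta)$ for one of them. Take $\sigma:=\beta\circ\alpha^{-1}$.

\underline{(ii) $\Rightarrow$ (i).} Let $\beta:=\sigma\circ\alpha$. In both systems every $O_p$ is henselian of residue characteristic $0$, since henselianity passes to quotients of local rings and to coarsenings of valuations. By Theorem \ref{T.structure} it suffices to show that the restrictions of the two systems to any non-empty up-set $U\subseteq P$ are elementarily equivalent. The proof is by induction on $|U|$, and the case $|U|=1$ is the assumption on residue fields.

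Let $|U|>1$ and let $p$ be minimal in $U$. Pass to $\aleph_1$-saturated elementary extensions, add a sort for the value group of $O_p$, and replace $\res_p$ by the valuation $v$ and an angular component map $\ac:K_p\to K_{p^+}$. A formula without quantifiers over $K_p$ can be written as $\psi(\ac(\bar t),v(\bar t),\bar z)$, where $\bar t$ is a tuple of integer polynomials in variables of sort $K_p$ and $\psi$ does not involve that sort. For $x$ of sort $K_p$, the formula $\exists x\,\psi(\ac(\bar t),v(\bar t),\bar z)$ is equivalent to
\[
\exists\bar\xi\,\exists\bar\gamma\ \big[\psi(\bar\xi,\bar\gamma,\bar z)\ \ \&\ \ \exists x\,(\ac(\bar t)=\bar\xi\ \&\ v(\bar t)=\bar\gamma)\big],
\]
and Pas's theorem removes the inner quantifier. Thus quantifiers over $K_p$ can be eliminated simultaneously in both structures.

In a sentence without such quantifiers the terms $\bar t$ are integers, and a non-zero integer $m$ has $\ac(m)=m$ and $v(m)=0$. The sentence therefore speaks only about the disjoint union of the value group and the restriction to $U\setminus\{p\}$. By (ii) and the inductive hypothesis it has the same truth value on both sides.
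\end{proof}

\section{The Limits of the Classification}\label{SEC.limits}

\subsection{Real closed rings of finite dp-rank}

For domains, the implication (ii) $\Rightarrow$ (i) below also follows from the results on rings of finite breadth in \cite{Joh23}. That NIP rings have finitely many minimal prime ideals is contained in \cite[Proposition 2.1]{dEH21}.

\begin{theorem}\label{T.dpfinite}
Let $A$ be a real closed ring. The following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $A$ is an SV-ring with finitely many minimal prime ideals.
\item $A$ has finite dp-rank.
\item $A$ has finite burden.
\item $A$ is an NIP SV-ring.
\item $A$ is an $\mathrm{NTP}_2$ SV-ring.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) implies (ii) and (iv) by Theorem \ref{T.dp}. The implications (ii) $\Rightarrow$ (iii) and (iv) $\Rightarrow$ (v) hold for general reasons.

\underline{(v) $\Rightarrow$ (i).} Let $e_1,\dots,e_m$ be an orthogonal family. For fixed $i$ the conditions $xe_i=je_i^2$, $j\in\N$, are pairwise inconsistent, and $\sum_l\eta(l)e_l$ satisfies $xe_i=\eta(i)e_i^2$ for all $i$. If $A$ had infinitely many minimal prime ideals, then $m$ could be arbitrarily large, and by compactness the formula $xy=z$ would have $\mathrm{TP}_2$.

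\underline{(iii) $\Rightarrow$ (v).} Finite burden implies $\mathrm{NTP}_2$. Assume for contradiction that $D:=A/\p$ is not a valuation ring for some prime ideal $\p$, and pick non-zero $a,b\in D$ such that neither $u:=a/b$ nor $u^{-1}$ lies in $D$. The domain $D$ is integrally closed, and it is local by Theorem \ref{T.facts} (ii). For such a domain, Seidenberg's lemma (\cite[Theorem 67]{Kap74}) says that every polynomial over $D$ vanishing at $u$ has all its coefficients in $\m_D$. Hence none of the elements $a^ib^{m-i}$, $0\leq i\leq m$, lies in the ideal generated by the others. The same is true of preimages of these elements in $A$. By Lemma \ref{L.burden} the burden of $A$ exceeds every $m$, a contradiction.
\end{proof}

This proves Theorem \ref{main3} (I).

\begin{remark}
The SV property is needed for decidability too. For a real closed domain $D$ set $V_D:=\{x\in\qf(D)\mid x\m_D\subseteq\m_D\}$. A single sentence says that $V_D$ is convex with maximal ideal $\m_D$, and in that case $(V_D/\m_D,D/\m_D)$ is a pair of real closed fields. Every pair $(k,k_0)$ arises, from $D:=V\times_kk_0$ with $V$ the valuation ring of $k((t^\Q))$. The theory of pairs of real closed fields is undecidable \cite{Bau82}, and hence so is the theory of real closed domains.
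\end{remark}

\subsection{Local rings of infinite rank}

The theory of finite graphs is hereditarily undecidable. So if fixed formulas interpret, with varying parameters, every finite graph in a structure, then that structure is undecidable (\cite[Chapter 3]{ELTT65}). The coding below is in the spirit of the definitions of the integers in rings of functions in \cite{Che80} and \cite{DT20}.

Let $A$ be a local real closed ring with residue field $k$ and residue map $c\mapsto\bar c$. For $a,b\in A$ define
\[
E(a,b):=\{\bar c\mid c\in A\text{ and there is no }d\in A\text{ with }b^2\leq d(a-cb)^2\}\subseteq k.
\]

\begin{lemma}\label{L.finite}
\leavevmode
\begin{enumerate}[\normalfont(i)]
\item If $A$ has infinite rank, then every finite subset of $k$ has the form $E(a,b)$.
\item If $A$ is an SV-ring, then every $E(a,b)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Both items rest on the following.

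\smallskip
\noindent\textit{Claim.} If $\prod_{i=1}^r(a-c_ib)\prod_{j=1}^s(b-m_ja)=0$ with $c_i\in A$ and $m_j\in\m_A$, then $E(a,b)\subseteq\{\bar c_1,\dots,\bar c_r\}$.

\noindent\textit{Proof of Claim.} Let $\bar c$ differ from all $\bar c_i$. Modulo any prime ideal one of the factors vanishes, so $b$ is congruent either to $(c_i-c)^{-1}(a-cb)$ for some $i$, or to $m_j(1-cm_j)^{-1}(a-cb)$ for some $j$. Put
\[
d:=\sum_i(c_i-c)^{-2}+\sum_jm_j^2(1-cm_j)^{-2}.
\]
Then $b^2\leq d(a-cb)^2$ holds modulo every prime ideal, hence in $A$. \hfill$\square_{\text{Claim}}$
\smallskip

(i). The empty set is $E(0,0)$. Given $c_1,\dots,c_r$, choose an orthogonal family $e_1,\dots,e_r$, and set $a:=\sum c_ie_i$ and $b:=\sum e_i$. A prime ideal contains all but at most one of the $e_i$, so it contains some $a-c_ib$. Thus $\prod(a-c_ib)=0$ and the claim applies. Conversely, a prime ideal omitting $e_i$ contains $a-c_ib$ and omits $b$, so $\bar c_i\in E(a,b)$.

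(ii). Every prime ideal contains an element $a-cb$ with $c\in A$ or an element $b-ma$ with $m\in\m_A$. So the multiplicative set generated by all these elements contains $0$, and the claim applies.
\end{proof}

\begin{theorem}\label{T.infinite}
Let $A$ be a local real closed ring of infinite rank with residue field $k$. Then $A$ is undecidable. If $A$ is an SV-ring, then it interprets $(k,+,\cdot,\Z)$ by formulas without parameters which do not depend on $A$.
\end{theorem}

\begin{proof}
Take $E(a,b)$ as a vertex set, and join distinct $s,t$ if $s+t\in E(a',b')$. By Lemma \ref{L.finite} (i) every finite graph arises in this way, with distinct powers of $2$ as vertices. So $A$ is undecidable.

If $A$ is an SV-ring, then the sets $E(a,b)$ are exactly the finite subsets of $k$. An element $t\in k$ is a non-negative integer if and only if some finite $E\subseteq k$ contains $0$ and contains $s+1$ for every $s\in E\setminus\{t\}$.
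\end{proof}

The next example completes the proof of Theorem \ref{main3} (II).

\begin{example}
For a real closed field $k\subseteq\R$, let $V$ be the valuation ring of $k((t^\Q))$. Let $A_k$ be the ring of eventually constant sequences in $V$ all of whose terms have the same residue. It is a directed union of finite fibre powers of $V$ over $k$, so it is a local real closed SV-ring with residue field $k$.

If a prime ideal omits a sequence supported at a single index $i$, then it contains the kernel of evaluation at $i$. Otherwise it contains the kernel of evaluation at infinity. Since $V$ has just two prime ideals, $\Spec(A_k)$ consists of a countably infinite antichain with one point above it, whatever $k$ is.

For a set $J$ of prime numbers let $k_J$ be the real closure in $\R$ of $\Q(\exp(\sqrt\ell)\mid\ell\in J)$. By the Lindemann--Weierstrass theorem, a prime number $\ell$ satisfies $\exp(\sqrt\ell)\in k_J$ if and only if $\ell\in J$. The cut of $\exp(\sqrt\ell)$ in $\Q$ is recursive, so a sentence about $(k_J,+,\cdot,\Z)$ expresses that it is realized. By Theorem \ref{T.infinite} the rings $A_{k_J}$ are pairwise elementarily inequivalent.
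\end{example}

\subsection{Non-local rings of rank one}

It remains to prove Theorem \ref{main3} (III). The idea of obtaining undecidability from connected components of closed sets goes back to Grzegorczyk \cite{Grz51}.

Let $X:=[0,1]^3$, and let $B$ be the ring of uniformly bounded sequences $f=(f_m)_{m\geq1}$ in $C(X)$. Fix a non-principal ultrafilter $\mathcal U$ on the positive integers and set
\[
A:=B\big/\{f\mid\textstyle\lim_{\mathcal U}\|f_m\|_\infty=0\}.
\]
Regard $C(X)$ as the subring of constant sequences. Each $x\in X$ gives an evaluation homomorphism $A\to\R$, $f\mapsto\lim_{\mathcal U}f_m(x)$.

\begin{proposition}
$A$ is an undecidable real closed SV-ring of rank $1$.
\end{proposition}

\begin{proof}
The ring $A$ is a quotient of $B\cong C(\beta(\N\times X))$ by a proper radical ideal, so it is real closed.

If $|f|\leq|g|$ in $B$, then $g$ divides $f$ in $A$: the functions $h_m:=f_mg_m/(g_m^2+m^{-2})$ satisfy $|h_m|\leq1$ and $|f_m-h_mg_m|\leq1/(2m)$. Now let $f,g\in B$ be arbitrary and set $w:=|f|-|g|$. There is $c\in A$ with $w^+=c|w|$. Multiplying by $w^-$ and using that $A$ is reduced gives $cw^-=0$, and then $(1-c)w^+=0$. So in the localization $A_\m$ at a maximal ideal, $w^+$ or $w^-$ vanishes; by symmetry assume the former. Then $|f|=|f|\wedge|g|$ in $A_\m$, and $g$ divides $f$ there. Thus $A_\m$ is reduced and totally ordered by divisibility, so it is a valuation ring. Hence $A$ has rank $1$. It is an SV-ring since each $A/\p$ is local, and so a quotient of some $A_\m$.

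\smallskip
\noindent\textit{Claim.} Let $Y\subseteq X$ be the disjoint union of non-empty compact connected sets $Y_1,\dots,Y_r$, and let $y:=\operatorname{dist}(\cdot,Y)$. Let $u_i\in C(X)$ be $1$ near $Y_i$ and $0$ near $Y\setminus Y_i$. Then $u_1,\dots,u_r$ are the distinct atoms of the Boolean algebra of idempotents of $A/yA$.

\noindent\textit{Proof of Claim.} If $\delta>0$ and $\mathcal U$-almost all $f_m$ vanish on $\{y<\delta\}$, then $f=y\cdot f/\max(y,\delta)\in yA$. So the $u_i$ are pairwise orthogonal idempotents with sum $1$ in $A/yA$, and evaluation at a point of $Y_i$ shows that $u_i\notin yA$.

Let $f^2-f\in yA$. For small $\delta>0$, almost all $m$ satisfy $|f_m^2-f_m|<1/5$ on $\{y<\delta\}$, and then each value of $f_m$ on this set is at distance less than $1/3$ from $0$ or from $1$. The $\delta$-neighbourhood of each $Y_i$ in $X$ is connected. Hence there are $\varepsilon_i\in\{0,1\}$ such that $g:=f-\sum\varepsilon_iu_i$ satisfies $|g_m|<1/3$ on $\{y<\delta\}$ for almost all $m$. In $A/yA$ the element $g$ is a difference of two idempotents, so $g(1-g^2)=0$, while $1-g^2$ equals the unit $\max(1-g^2,1/2)$. Therefore $g\in yA$. \hfill$\square_{\text{Claim}}$
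\smallskip

Embed a given finite graph in $X$ and cut each edge into three closed arcs. Let $Y_i$ consist of the vertex $i$ and the arcs containing it, and let $Z_e$ be the middle arc of the edge $e$. The claim gives elements $y,u_i$ for the $Y_i$, and elements $z,w_e$ for the $Z_e$ (take $z:=1$ if there are no edges).

If $Y_i$ meets $Z_e$, then evaluation at a common point shows that $u_iw_e\notin yA+zA$. If not, then $u_iw_e$ vanishes near the zero set of $y+z$, so it is a multiple of $y+z$. Thus the vertices are the atoms of $A/yA$, the edges are the atoms of $A/zA$, and incidence is given by $uw\notin yA+zA$. This interprets every finite graph by fixed formulas with parameters $y,z$, so $A$ is undecidable.
\end{proof}

\end{document}
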